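# Uniform density bounds and error estimates for a nonlocal traffic flow model without a maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies a nonlocal traffic flow model and its explicit upwind discretization for kernels that need not be monotone, one-sided or nonnegative. For such kernels the maximum principle fails. We replace monotonicity by a Fourier condition expressing the linear stability of uniform flows, and allow arbitrary initial data with values in $[0,1]$. We prove that the density is bounded uniformly in time, in the horizon $\delta$ and in the mesh size $h$, under a fixed CFL ratio. We then prove that it converges strongly to the entropy solution of the local model along every path $\ell=\delta+h\to0$. For data bounded away from vacuum, the error is $O(\ell|\log\ell|)$ for the cumulative vehicle count and $O(\ell^{1/2}|\log \ell|)$ in $L^2$ for the density. The same results hold for the continuum model. The proofs use a single entropy, weighted by the exponential of the vehicle count.

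## 1. Introduction

The Lighthill–Whitham–Richards (LWR) model describes a traffic density $\rho$ by
$$
\partial_t\rho+\partial_x(\rho V(\rho))=0. \tag{1.1}
$$
We consider its nonlocal version [1, 11, 12], in which drivers average the velocity over a distance of order $\delta>0$:
$$
\partial_t\rho+\partial_x(\rho v_\delta)=0,\qquad v_\delta(t,x)=\int_{\mathbb R}V(\rho(t,x+s))\,w_\delta(s)\,ds,\qquad w_\delta(s)=\frac1\delta w\Big(\frac s\delta\Big). \tag{1.2}
$$
For affine $V$, this is also the model in which $V$ is applied to the averaged density. Throughout, the initial datum is a measurable function with $0\le\rho_0\le1$.

A scheme for (1.2) is *asymptotically compatible* if it converges to the entropy solution of (1.1) however $\delta$ and the mesh size $h$ tend to zero. Huang and Du [14] proved this property for $V=1-\rho$, strictly decreasing look-ahead kernels, and uniformly positive data satisfying a one-sided Lipschitz condition. They proposed more general kernels, velocities and data, together with error estimates, as further problems.

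Their analysis, and the later work on large data reviewed below, starts from the maximum principle. Along a vehicle trajectory,
$$
\dot\rho=\frac\rho\delta\int_{\mathbb R}\big[V(\rho(t,x+\delta s))-V(\rho(t,x))\big]\,dDw(s),
$$
where $Dw$ is the distributional derivative of $w$. If $w$ increases anywhere away from the origin, a maximum of $\rho$ can therefore grow at a rate of order $1/\delta$. This happens when drivers pay most attention to traffic some distance ahead, or give positive weight to traffic behind them. It is then unclear whether the density stays bounded as $\delta\to0$, and hence whether an explicit scheme can be run with a fixed CFL ratio.

Linearization suggests a weaker requirement than monotonicity. Near a uniform flow $\bar\rho$, the mode $e^{i\xi x/\delta}$ is damped at the rate $\bar\rho|V'(\bar\rho)|\sigma(\xi)/\delta$, where
$$
\sigma(\xi)=\xi\int_{\mathbb R}w(s)\sin(\xi s)\,ds. \tag{1.3}
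$$
We show that this damping controls solutions of large amplitude, with shocks, for all times. It gives a uniform bound on the density and an error estimate that is optimal up to a logarithm. To our knowledge, neither was available for large data without monotonicity of the kernel.

The rest of this section gives the assumptions, the scheme and the results. Section 2 contains the proofs, and Section 3 lists remaining questions.

### 1.1. Assumptions and a review of the nonlocal-to-local limit

**Assumption 1.** The kernel $w\in L^1(\mathbb R)$ has integral one and satisfies the following.

(i) It is locally Lipschitz apart from finitely many jumps, and $|w'(s)|\le Ce^{-\kappa|s|}$ between them for some $\kappa>0$. The jump $\alpha=w(0+)-w(0-)$ exceeds the sum $\alpha'$ of the absolute values of the other jumps.

(ii) $\int s\,w(s)\,ds>0$, and $\sigma(\xi)>0$ for all $\xi\ne0$.

Since $\sigma(\xi)=\int\cos(\xi s)\,dDw(s)$, we have $\liminf_{|\xi|\to\infty}\sigma\ge\alpha-\alpha'$. Also $\sigma(\xi)/\xi^2\to\int sw$ as $\xi\to0$. Hence, for some $c_0>0$,
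$$
\sigma(\xi)\ge c_0\,\frac{\xi^2}{1+\xi^2}. \tag{1.4}
$$

**Assumption 2.** $V\in C^2([0,\infty))$, the function $-V'$ lies between two positive constants, and $(\rho V(\rho))''<0$.

The velocity has to be defined beyond $\rho=1$ because the density can exceed $1$.

For monotone look-ahead kernels and the velocity $V(\text{averaged density})$, the limit $\delta\to0$ is well understood.

- Colombo, Crippa, Marconi and Spinolo [6] proved convergence of the averaged density, with a rate, for convex kernels and BV data.
- De Nitti and Huang [9] obtained the discrete counterpart, with the $L^1$ rate $(\delta+h)^{1/2}$.
- Coclite, De Nitti and Huang [4] treated strictly monotone kernels by compensated compactness.
- Keimer and Pflug [16] proved weak-$*$ convergence for all monotone kernels through the Hamilton–Jacobi equation, with a quantitative estimate for convex fluxes.

The limit for the averaged velocity (1.2) is studied in [11]. For even kernels, where $\sigma\equiv0$, convergence holds while the limit is smooth [19] and can fail in general [7].

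### 1.2. Finite volume approximations

Let $x_j=jh$, $\mathcal C_j=(x_j,x_{j+1})$ and $t^n=n\lambda h$, with a fixed CFL ratio $\lambda$. Let $\rho_j^0$ be the average of $\rho_0$ over $\mathcal C_j$. We use the upwind scheme with exact quadrature:
$$
\begin{gathered}
\rho_j^{n+1}=\rho_j^n-\lambda(\mathcal F_{j+1}^n-\mathcal F_j^n),\qquad \mathcal F_j^n=\rho_{j-1}^n(v_j^n)^+-\rho_j^n(v_j^n)^-,\\
v_j^n=\sum_{i\in\mathbb Z}w_iV(\rho^n_{j+i}),\qquad w_i=\int_{ih}^{(i+1)h}w_\delta(s)\,ds .
\end{gathered}\tag{1.5}
$$
Here $v^\pm=\max(\pm v,0)$. For nonnegative velocities, this is the Godunov type scheme of [12, 14]. The numerical solution $\rho^{\delta,h}$ is constant in $x$ on each cell and affine in $t$ on each time step.

We use $h=0$ for the continuum model. Thus $\rho^{\delta,0}$ is any nonnegative bounded weak solution of (1.2) on a finite time interval, and statements about it refer to that interval. For affine $V$ and $w\ge0$, local existence and uniqueness are proved in [5].

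The *vehicle count* $N^{\delta,h}$ is the function whose $x$-derivative is $\rho^{\delta,h}$, whose $t$-derivative is minus the flux, and which vanishes at $(0,0)$. For $h>0$, the flux is interpolated linearly between the nodes. We write $\rho^0$ and $N^0$ for the entropy solution of (1.1) and its vehicle count.

### 1.3. Main results

Both theorems are subject to Assumptions 1 and 2, and $\ell=\delta+h$.

**Theorem 1 (uniform bound).** *There are $C_*,\lambda_*>0$, depending only on $w$ and $V$, such that for all $\delta>0$, $h\ge0$ and $\lambda\le\lambda_*$,*
$$
0\le\rho^{\delta,h}(t,x)\le C_*\qquad\text{for all } t \text{ and almost all } x.
$$

**Theorem 2 (asymptotic compatibility and error estimates).** *Let $\lambda\le\lambda_*$ and $h\ge 0$. Then $\rho^{\delta,h}\to\rho^0$ in $L^2_{\rm loc}([0,\infty)\times\mathbb R)$ as $\ell\to0$. If $\rho_0\ge\rho_{\min}>0$, then for all $t$ and $x$,*
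$$
|N^{\delta,h}(t,x)-N^0(t,x)|\le C\,\ell\log(2+t/\ell), \tag{1.6}
$$
*and for every $T>0$, every interval $I$ of length one and $\ell\le\frac12$,*
$$
\|\rho^{\delta,h}-\rho^0\|_{L^2((0,T)\times I)}\le C_T\,\ell^{1/2}\log(1/\ell). \tag{1.7}
$$
*The constant $C$ depends only on $w,V,\rho_{\min}$, and $C_T$ depends also on $T$.*

No variation bound on $\rho_0$ is needed, and (1.7) concerns the density itself rather than an average of it. The exponent $1/2$ cannot be improved, since no function that is constant on the cells approximates a moving shock in $L^2$ better than $ch^{1/2}$. The rate in (1.6) is the optimal rate of the vanishing viscosity method for convex Hamilton–Jacobi equations [2, 3].

### 1.4. Comments on the kernels and on the method

Assumption 1 holds in the following cases.

- The kernels of [14], which are strictly decreasing and $C^1$ on $[0,1]$. For these, $\sigma(\xi)=-\int_{(0,1]}(1-\cos\xi s)\,dDw(s)>0$.
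- The mixtures $\theta w+(1-\theta)w_{\rm e}$ with $0<\theta\le1$, where $w$ is admissible and $w_{\rm e}$ is any even Lipschitz kernel with compact support and integral one. An arbitrarily small forward bias is thus enough.
- The kernels $(1-\theta+\theta s)e^{-s}\mathbf 1_{s>0}$ with $0\le\theta<1$. They have an interior maximum when $\theta>1/2$.

The entropy $\rho\log\rho$ was used for this model in [7, 13], and the role of the sine transform of $w$ appears in [13]. That one entropy selects the solution of a convex conservation law is due to Panov [18] and to De Lellis, Otto and Westdickenberg [8]. From [8] we take the idea of testing the entropy inequality with a function of the potential $N$. Weighted relative entropies are also central to the contraction theory of shocks [15]. Our averaging near a characteristic is modeled on the viscous estimates of [2, 3], and the final duality step is in the spirit of [17].

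The main new ingredient is the weight $e^{(\varphi-N)/K}$, which resembles the Cole–Hopf transform. The errors caused by the nonlocality and the mesh carry a factor $1/K$, and the dissipation absorbs them. This gives a comparison principle for $N$ with logarithmic losses. A recursion over the slope of $\varphi$ then removes the dependence on time.

## 2. Proof of theorems

Sections 2.1 and 2.2 derive the entropy inequality and the pointwise estimates. Section 2.3 bounds $N$ from above along characteristics. Theorem 1 is proved in Section 2.4 and Theorem 2 in Section 2.5.

We reflect space to make the flux convex. Put $u(t,x)=\rho^{\delta,h}(t,-x)$, $g=-V$ and $f(u)=ug(u)$. Then $g'$ lies between positive constants and $f''>0$.

If $h=0$, set $\bar u=u$ and $\lambda=0$. If $h>0$, set $\bar u(t)=u(t^n)$ for $t^n\le t<t^{n+1}$, with cell values $u_j$. Let
$$
q=w_\delta*g(\bar u).
$$
For $h=0$, the flux is $F=uq$. For $h>0$, it is the piecewise linear function with nodal values
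$$
F_j=q_j^+u_{j-1}-q_j^-u_j,\qquad q_j=q(x_j).
$$
In both cases $u_t+F_x=0$. From now on $N$ is the reflected count, so that $N_x=u$, $N_t=-F$ and $N(0,0)=0$.

Dilating $t,x,\delta,h$ by a common factor maps solutions to solutions. It changes neither $\lambda$ nor the range of the data, so we may give $\ell$ any convenient value.

Fix $k_0\in(0,\frac12]$. Constants $c,C$, and those implied by $\lesssim$ and $O(\cdot)$, depend only on $w,V,k_0$. We work under the CFL condition
$$
\lambda(1+\|\bar u\|_\infty)\le\lambda_1, \tag{2.1}
$$
where $\lambda_1$ is small and depends only on $w,V$. For a function or measure $\phi$, we write $\phi_\delta$ for its dilation by $\delta$ with the same mass.

### 2.1. Entropy inequality and dissipation

For $k>0$ and $u\ge0$, define
$$
\eta_k(u)=\int_k^u(u-y)\frac{g'(y)}y\,dy\ge0,\qquad\text{so that}\qquad \eta_k''=\frac{g'}u,\quad u\eta_k'-\eta_k=g(u)-g(k). \tag{2.2}
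$$
Let $E(y)=e^{-y}\mathbf 1_{y>0}$ and
$$
m=E_\delta*g(\bar u),\qquad r=g(\bar u)-m=\delta m_x,\qquad e=q-m.
$$
Put $\omega(y)=\int_{-\infty}^yw-\mathbf 1_{y>0}$ and $\Gamma=Dw-\omega$. Then $|w|+|\omega|\lesssim e^{-\kappa|y|}$ and $w_\delta*m-m=\omega_\delta*r$. Consequently,
$$
e=(w+\omega)_\delta*r,\qquad \delta q_x=(w+Dw)_\delta*r,\qquad \delta q_x-e=\Gamma_\delta*r. \tag{2.3}
$$
Writing $g(\bar u)=m+r$ and $q=m+e$, we obtain
$$
(g(\bar u)-g(k))\,q_x=G_x+\nu_0, \tag{2.4}
$$
where
$$
G=\tfrac12(m-g(k))^2+(m-g(k))e,\qquad \nu_0=\delta^{-1}\,r\,(\Gamma_\delta*r).
$$
By (1.4), the Fourier transform of $\Gamma$ satisfies $\operatorname{Re}\widehat\Gamma(\xi)=\sigma(\xi)(1+\xi^{-2})\ge c_0$.

For $h=0$, set $Y=\eta_k(u)$, $Q=q\eta_k(u)+G$ and $\nu=\nu_0$. For $h>0$, let $Y$ be the interpolant of $\eta_k(u(t^n))$ that is affine in time on each step. Let $Q$ be the piecewise linear function of $x$ with nodal values
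$$
Q_j=q_j^+\eta_k(u_{j-1})-q_j^-\eta_k(u_j)+G(x_j).
$$
With $\Delta q_j=q_{j+1}-q_j$, set on $\mathcal C_j$
$$
\nu=\frac1h\int_{\mathcal C_j}\nu_0\,dx-\frac{2\|g'\|_\infty\lambda}{h}\,u_j(\Delta q_j)^2 .
$$
We write $Y^k$ when $k$ needs to be shown. The function $\nu$ is independent of $k$, and direct differentiation gives
$$
\partial_kY=-\frac{g'(k)}k(u-k),\qquad \partial_kQ=-\frac{g'(k)}k(F-f(k)). \tag{2.5}
$$

**Lemma 2.1.** *Under (2.1), the scheme preserves nonnegativity, $Y\ge\eta_k(u)$, and*
$$
Y_t+Q_x\le-\nu \tag{2.6}
$$
*in distributions. Equality holds if $h=0$.*

*Proof.* If $h=0$, then $q$ is bounded and Lipschitz in $x$. Thus $u$ is given by the flow of $q$, is continuous in time in $L^1_{\rm loc}$, and satisfies $\dot u=-uq_x$ along trajectories. By (2.2),
$$
\eta_k(u)_t+(q\eta_k(u))_x=-(g(u)-g(k))q_x,
$$
and (2.4) gives the claim.

If $h>0$, write the scheme as
$$
u_j^{n+1}=\tfrac12\tilde u_j+\tfrac12u_j(1-2\lambda\Delta q_j),\qquad
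\tilde u_j=u_j+2\lambda q_j^+(u_{j-1}-u_j)+2\lambda q_{j+1}^-(u_{j+1}-u_j). \tag{2.7}
$$
By (2.1), $\tilde u_j$ is a convex combination of $u_{j-1},u_j,u_{j+1}$, and $2\lambda|\Delta q_j|\le\frac12$. Hence $u_j^{n+1}\ge0$.

Apply convexity to (2.7), and Taylor's formula with (2.2) to $\eta_k(u_j(1-2\lambda\Delta q_j))$. With $H_j=Q_j-G(x_j)$, this gives
$$
\eta_k(u_j^{n+1})-\eta_k(u_j)\le-\lambda(H_{j+1}-H_j)-\lambda(g(u_j)-g(k))\Delta q_j+2\|g'\|_\infty\lambda^2u_j(\Delta q_j)^2 .
$$
The quantity $(g(u_j)-g(k))\Delta q_j$ is the integral of (2.4) over $\mathcal C_j$. Dividing by $\lambda h$ yields (2.6). The bound $Y\ge\eta_k(u)$ follows from convexity. ∎

We next measure the oscillation of $u$ on the scale $\ell$. For $h=0$, let $R=|r|+|e|$. For $h>0$, let $r_j=g(u_j)-m(x_j)$. On $\mathcal C_j$ we have $r=r_je^{-(x-x_j)/\delta}$, and we set there
$$
R=|r_{j-1}|+|r_j|+|r_{j+1}|+|e(x_j)|+|e(x_{j+1})| .
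$$
The numbers $g(u_{j-1}),g(u_j),g(u_{j+1})$ and the values of $m,q$ at $x_j,x_{j+1}$ differ from one another by $O(R)$. By (2.7) and (2.1), also $u_j^{n+1}-u_j=O(R)$. Thus, for all $h\ge0$:

> **(R)** Every density entering $Y,F,Q$ at a point $(t,x)$ equals $u(t,x)+O(R)$. Every value of $m$ or $q$ entering them equals $g(u(t,x))+O(R)$.

**Lemma 2.2.** *There are $\vartheta,c_1>0$, depending only on $w,V$, such that under (2.1)*
$$
\int\psi\,\nu\,dx\ge\frac{c_1}\ell\int\psi R^2\,dx \tag{2.8}
$$
*for every positive integrable Lipschitz function $\psi(x)$ with $|\psi'|\le\vartheta\psi/\ell$.*

We call such weights *admissible*.

*Proof.* Let $d=r^2/\delta$. We have $\psi(x+y)\le e^{\vartheta|y|/\ell}\psi(x)$. For small $\vartheta$, the convolutions in (2.3) are therefore bounded on $L^2(\psi\,dx)$, so
$$
\int\psi\big(|\nu_0|+\delta q_x^2+e^2/\delta\big)\lesssim\int\psi d .
$$
Let $\chi=\sqrt\psi$. Then $|\chi(x)-\chi(x-y)|\le\vartheta(|y|/\ell)e^{\vartheta|y|/\ell}\chi(x-y)$. By Cauchy–Schwarz and Plancherel's theorem,
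$$
\int\psi\nu_0\ge\frac1\delta\int\chi r\;\Gamma_\delta*(\chi r)-C\vartheta\int\psi d\ge(c_0-C\vartheta)\int\psi d .
$$
This proves the lemma for $h=0$.

Let $h>0$. We have
$$
\int_{\mathcal C_j}d=\tfrac12r_j^2(1-e^{-2h/\delta})\gtrsim \frac h\ell\,r_j^2 .
$$
For $|x-x_j|\le h$, formula (2.3) gives
$$
e(x_j)^2\lesssim\int e^{-\kappa|y|/\delta}d(x_j-y)\,dy\lesssim\int e^{-\kappa|y|/\ell}d(x-y)\,dy .
$$
Hence $\int\psi R^2\lesssim\ell\int\psi d$.

If $h\ge\delta$, then $(\Delta q_j)^2/h\lesssim R^2/\ell$. If $h<\delta$, then $(\Delta q_j)^2\le\delta\int_{\mathcal C_j}q_x^2$. In both cases the last term of $\nu$ contributes at most $C\lambda_1\int\psi d$.

Finally, the cell averages of $\psi$ equal $(1+O(\vartheta))\psi$. So $\int\psi\nu\ge(c_0-C\vartheta-C\lambda_1)\int\psi d$, and it suffices to take $\vartheta$ and $\lambda_1$ small. ∎

### 2.2. Pointwise estimates

Define the local entropy
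$$
\mathcal A(T)=\sup_{t\le T}\sup_x\int_x^{x+1}Y^1(t,y)\,dy .
$$
It is continuous in $T$ while the solution is bounded. For $h=0$, this follows from the equality in (2.6).

Suppose that $\ell\le e^{-8}$ and $\mathcal A(T)\le\log(1/\ell)$. Since $u\le\ell^{-1/4}+C\eta_1(u)/\log(1/\ell)$, there is $C_0$ depending only on $V$ with
$$
\int_x^{x+\sqrt\ell}u(t,y)\,dy\le C_0\qquad(t\le T). \tag{2.9}
$$

**Lemma 2.3.** *There is $\beta\ge1$, depending only on $w,V$, with the following property. If $\ell\le e^{-8}$, $\lambda(1+\beta/\ell)\le\lambda_1$ and $\mathcal A(T)\le\log(1/\ell)$, then $u\le\beta/\ell$ up to time $T$. If $h>0$, this holds also at the first time level after $T$.*

*Proof.* Put $A=\beta/\ell$. If $h\ge\delta$, then (2.9) gives $u_j\le2C_0/\ell$, and (2.7) gives $u_j^{n+1}\le4C_0/\ell$. So $\beta\ge4C_0$ suffices.

Let $h<\delta$, and suppose that $\bar u\le A$. With $\bar g=g-g(0)\ge0$, we have $\delta q_x=(Dw)_\delta*\bar g(\bar u)$. Assumption 1(i) and (2.9) give
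$$
\delta q_x\ge\alpha\,\bar g(\bar u)-\alpha'\,\bar g(A)-C/\ell .
$$
Since $\alpha>\alpha'$, we can fix $\theta$ small and then $\beta$ large so that $q_x\ge0$ wherever $\bar u\ge(1-\theta)A$.

For $h=0$, this says that $u$ cannot increase along a trajectory while above $(1-\theta)A$. The continuous function $\|u(t)\|_\infty$ therefore never reaches $A$.

For $h>0$, use (2.7). If $u_j\ge(1-\theta)A$, then $\Delta q_j\ge0$. Otherwise we use $2\lambda|\Delta q_j|\le\theta$, which holds for small $\lambda_1$. In both cases $u_j^{n+1}\le A$, and induction concludes the proof. ∎

We say that **(H)** holds on $[0,T]$ if $\ell\le e^{-8}$, (2.1) holds, $\bar u\le\beta/\ell$, and $\mathcal A(T)\le\log(1/\ell)$. Introduce
$$
p=|u-k|+R,\qquad \mathcal B=Q\,(u-k)-Y\,(F-f(k)),\qquad \Phi=F-f(k)-f'(k)(u-k).
$$
Under (H), we have $p\lesssim1/\ell$.

**Lemma 2.4.** *Assume (H), and let $k\in[k_0,2]$. Then*
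$$
Y+|Q|\lesssim p^2(1+p)^{1/3}, \tag{2.10}
$$
$$
\mathcal B\ge c\,\frac{(u-k)^4}{1+u}-\frac C\ell R^2. \tag{2.11}
$$

*Proof.* Estimate (2.10) follows from (R), since $\eta_k(y)\lesssim\min(|y-k|^2,|y-k|^{4/3})$, $|q|\lesssim1+p$ and $|G|\lesssim p^2$.

Write $\eta=\eta_k$. The expression $\mathcal B$ is affine in $(u,Y)$ and affine in $(F,Q)$. It is therefore a convex combination of terms
$$
q\big[\eta(b)(a-k)-\eta(a)(b-k)\big]-k\,\eta(a)\,(q-g(k))+G\,(a-k), \tag{2.12}
$$
with $a,b\ge0$ and $a,b=u+O(R)$. When $R=0$, this equals
$$
B=\tfrac12(u-k)(g(u)-g(k))^2-k\,\eta(u)(g(u)-g(k)).
$$
Since $\big(g\eta+\frac12(g-g(k))^2\big)'=f'\eta'$, we also have
$$
B=\frac12\int_k^u\!\!\int_k^u(f'(y)-f'(z))(\eta'(y)-\eta'(z))\,dy\,dz .
$$
The second formula for bounded $u$, and the first for large $u$, show that $B\gtrsim(u-k)^4/(1+u)$.

Suppose first that $p\le ck_0$, with $c$ so small that $a,b,u\in[k_0/2,3]$. There $\eta=O(p^2)$ and $\eta'=O(p)$, so (2.12) equals $B+O(p^2R)$. By Young's inequality, the error is at most $\frac12B+CR^2$.

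Suppose next that $p>ck_0$. Since $|\eta'(y)|\lesssim y^{-1/3}+y^{1/3}$, the values $\eta(a),\eta(b),\eta(u)$ differ by $O(p^{2/3}R^{2/3})$. Since $(\eta/y)'=(g(y)-g(k))/y^2$,
$$
|a\eta(b)-b\eta(a)|\lesssim ab\,|\log(a/b)|+|a-b|\le(1+\sqrt{ab})\,|a-b|\lesssim pR .
$$
Hence (2.12) equals $B+O(p^{7/3}R^{2/3})$. For every $\theta>0$, the error is at most $\theta p^3+C_\theta pR^2$. In the present case $p^3\lesssim B+pR^2$, as one sees by considering $|u-k|\ge R$ and $|u-k|<R$ separately. Taking $\theta$ small and using $p\lesssim1/\ell$ proves (2.11). ∎

The next lemma says that the part of $\Phi$ that is linear in the oscillation is a derivative. For $h>0$, define
$$
\pi_0=\sum_i\frac{w_i}h\mathbf 1_{\mathcal C_i},\qquad \pi_1=\frac1h\mathbf 1_{(0,h)},\qquad \pi_2=\frac1h\mathbf 1_{(-h,0)},
$$
and
$$
\begin{aligned}
\mathcal L={}&k\,\big(\pi_0*g(\bar u)-g(\bar u)\big)+g(k)^+(\pi_1*\bar u-\bar u)\\
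&-g(k)^-(\pi_2*\bar u-\bar u)+f'(k)(t-t^n)F_x .
\end{aligned}
$$
For $h=0$, keep only the first term, with $\pi_0=w_\delta$. Each $\pi_i$ has integral one, and $\int e^{\kappa|y|/2\ell}|\pi_i|\,dy\lesssim1$.

**Lemma 2.5.** *Under (2.1), for $k\in[0,2]$ and with constants independent of $k_0$,*
$$
\Phi\ge cp^2-CR^2+\mathcal L. \tag{2.13}
$$

*Proof.* Let $h>0$. By (R), the nodal values that enter $F(t,x)$ satisfy
$$
\begin{aligned}
F_j-f(k)={}&k(q_j-g(k))+g(k)^+(u_{j-1}-k)-g(k)^-(u_j-k)\\
&+(g(\bar u)-g(k))(\bar u-k)+O(pR),
\end{aligned}
$$
where $\bar u=\bar u(t,x)$. The linear interpolants of $q_j$, $u_{j-1}$ and $u_j$ are $\pi_0*g(\bar u)$, $\pi_1*\bar u$ and $\pi_2*\bar u$. Also $\bar u-u=(t-t^n)F_x$. Therefore
$$
\Phi=f(\bar u)-f(k)-f'(k)(\bar u-k)+\mathcal L+O(pR).
$$
For $h=0$, this formula follows from $F=f(u)+k(q-g(u))+(u-k)(q-g(u))$.

The first three terms are at least $c(\bar u-k)^2$, because $f''>0$ and $f$ grows quadratically. Young's inequality gives (2.13). ∎

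### 2.3. An estimate along characteristics

Fix $k\in[k_0,2]$ and a line $\gamma(t)$ with $\gamma'=f'(k)$. Put $\mathcal N=N-kx+f(k)t$. Given $t_1\le t_2$, define
$$
D(t)=\min(t-t_1,t_2-t),\qquad W(t)=\sqrt\ell+\sqrt{1+D(t)}-1,
$$
$$
\chi(t,x)=\frac3{2W}\Big(1+\frac{|x-\gamma(t)|}W\Big)^{-4},\qquad\langle\phi\rangle=\int\chi\phi\,dx .
$$
Thus $\langle\cdot\rangle$ is an average over a tube around $\gamma$ that is narrow at both ends.

**Lemma 2.6.** *There is $\ell_0>0$, depending only on $w,V,k_0$, such that if $\ell\le\ell_0$ and (H) holds on $[0,t_2]$, then*
$$
\mathcal N(t_2,\gamma(t_2))-\mathcal N(t_1,\gamma(t_1))+c\int_{t_1}^{t_2}\langle(u-k)^2\rangle\,dt\le C\log(2+t_2-t_1). \tag{2.14}
$$

*Proof.* We have $\mathcal N_x=u-k$ and $\mathcal N_t+f'(k)\mathcal N_x=-\Phi$. Hence
$$
\frac d{dt}\langle\mathcal N\rangle=-\langle\Phi\rangle+W'\Big\langle\frac{x-\gamma}W(u-k)\Big\rangle\le-\langle\Phi\rangle+C|W'|\langle p^2\rangle^{1/2}.
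$$
To estimate $\langle\mathcal L\rangle$, subtract the constants $g(k)$, $k$ and $f(k)$ from $g(\bar u)$, $\bar u$ and $F$. Then move the convolutions and the derivative onto $\chi$. Since $|\chi_x|\le4\chi/W$, and $(t-t^n)|F-f(k)|\lesssim hp$ by (2.1), we obtain $|\langle\mathcal L\rangle|\lesssim(\ell/W)\langle p\rangle$.

Moreover, $W'^2+\ell^2/W^2\lesssim1/(1+D)$. So (2.13) yields
$$
\frac d{dt}\langle\mathcal N\rangle\le-c\langle p^2\rangle+C\langle R^2\rangle+\frac C{1+D}.
$$

For small $\ell$ the weight $\chi$ is admissible, and $|\chi_t|+|\chi_x|\lesssim\ell^{-1/2}\chi$. By (2.10), $Y+|Q|\lesssim\ell^{-1/3}p^2$. Thus (2.6) and (2.8) give
$$
\ell\frac d{dt}\langle Y\rangle\le-c_1\langle R^2\rangle+C\ell^{1/6}\langle p^2\rangle .
$$
Add a fixed multiple of this inequality to the previous one, and take $\ell_0$ small. The result is
$$
\frac d{dt}\big(\langle\mathcal N\rangle+C\ell\langle Y\rangle\big)\le-c\langle p^2\rangle+\frac C{1+D}.
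$$

At $t_1$ and $t_2$ we have $W=\sqrt\ell$. There (2.9) gives $|\langle\mathcal N\rangle-\mathcal N(t,\gamma)|\lesssim1$. Since $Y^k\lesssim1+Y^1$, also $0\le\ell\langle Y\rangle\lesssim\sqrt\ell\log(1/\ell)\lesssim1$. Integration in time proves (2.14). ∎

### 2.4. The uniform bound

In this subsection $k_0=\frac12$, so all constants depend only on $w$ and $V$.

**Lemma 2.7.** *There is $C_2$ such that if $\ell\le\ell_0$ and (H) holds on $[0,T]$, then $\mathcal A(T)\le C_2$.*

*Proof.* For $\varepsilon>0$, define the largest excess of mass over the density $1+\varepsilon$:
$$
M(\varepsilon)=\sup_{t\le T}\ \sup_{x\le y}\big[N(t,y)-N(t,x)-(1+\varepsilon)(y-x)\big].
$$
Since $u(0)\le1$, we have $0\le M(\varepsilon)\le2T\|F\|_\infty$.

Fix $0<\varepsilon\le\frac12$, $k=1+\varepsilon$, and a point $(t_2,x_*)$ with $t_2\le T$. Let $\gamma$ be the line through this point with speed $f'(k)$. Subtract a constant from $\mathcal N$ so that $\mathcal N(t_2,x_*)=0$. Set
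$$
\psi=\exp\Big(\frac{-\mathcal N-3(x-\gamma(t))^+}K\Big).
$$
Since $u\le\beta/\ell$, this weight satisfies the derivative bound of Lemma 2.2 for a large constant $K$.

Because $u\ge0$, we have $\psi\le\psi(t,\gamma)e^{-(x-\gamma)/K}$ for $x>\gamma$. At $t=0$, we have $\psi\le\psi(0,\gamma)e^{-\varepsilon(\gamma-x)/K}$ for $x<\gamma$. As $N(t)-N(0)$ is bounded, $\psi$ decays exponentially in $x$ at every time.

*Step 1: the weighted entropy.* Testing (2.6) with $\psi$ gives
$$
\frac d{dt}\int\psi Y\le-\frac1K\int\psi\mathcal B+\frac3K\int_{x>\gamma}\psi\,(f'(k)Y-Q)-\int\psi\nu .
$$
By (2.10), for every $\theta>0$,
$$
Y+|Q|\le\theta\,\frac{(u-k)^4}{1+u}+C_\theta\Big(1+\frac{R^2}\ell\Big).
$$
We take $\theta$ small and apply (2.11). We then take $K$ so large that (2.8) absorbs all the terms in $R^2/\ell$. This leaves
$$
\frac d{dt}\int\psi Y\le C\int_{x>\gamma}\psi\le C\psi(t,\gamma(t)).
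$$
Consequently,
$$
\int\psi Y(t_2,x)\,dx\le\frac C\varepsilon\psi(0,\gamma(0))+C\int_0^{t_2}\psi(t,\gamma(t))\,dt. \tag{2.15}
$$

*Step 2: the weight on the line.* Apply Lemma 2.6 with $t_1=t$. The function $\chi$ is a superposition of indicator functions of intervals, so
$$
\langle u\rangle\le1+\frac\varepsilon2+\frac{3M(\varepsilon/2)}{2W}.
$$
If $D\ge s_1:=(1+6M(\varepsilon/2)/\varepsilon)^2$, the last term is at most $\varepsilon/4$. Then $\langle(u-k)^2\rangle\ge\varepsilon^2/16$. With $s=t_2-t$, estimate (2.14) therefore gives
$$
\log\psi(t,\gamma(t))\le C\log(2+s)-c\varepsilon^2(s-2s_1)^+ .
$$
Inserting this in (2.15), we obtain a bound that does not involve $t_2$:
$$
\int\psi Y(t_2,x)\,dx\le C\Big(\frac{1+M(\varepsilon/2)}\varepsilon\Big)^C. \tag{2.16}
$$

*Step 3: a recursion for $M$.* For $x\le x_*$, let
$$
\Psi(x)=\exp\Big(\frac{N(t_2,x_*)-N(t_2,x)-(1+2\varepsilon)(x_*-x)}K\Big)\le\psi(t_2,x).
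$$
Then $\Psi(x_*)=1$ and $-K\Psi'=(u-k-\varepsilon)\Psi$. Since $(u-k-\varepsilon)^+\lesssim\eta_k(u)/\varepsilon$, we have
$$
\Psi(x)\le1+\frac C\varepsilon\int\psi Y(t_2,y)\,dy .
$$
The point $(t_2,x_*)$ is arbitrary, so (2.16) implies
$$
M(2\varepsilon)\le C\log\frac{C(1+M(\varepsilon/2))}\varepsilon\qquad(0<\varepsilon\le\tfrac12).
$$
The number $\Theta=\sup_{0<\varepsilon\le1}\varepsilon M(\varepsilon)$ is finite. By the last inequality, $\Theta\le C+C\log(1+\Theta)$. Hence $\Theta\le C$, independently of $T$ and $\ell$.

Now take $\varepsilon=\frac12$ in (2.16). On $[x_*-1,x_*]$ we have $\psi(t_2,\cdot)\ge e^{-2/K}$. Since $Y^1\lesssim1+Y^{3/2}$, the lemma follows. ∎

*Proof of Theorem 1.* Enlarge $C_2$ so that $\mathcal A(0)\le C_2$ for all data. Choose $\ell_*\le\min(\ell_0,e^{-8})$ with $\log(1/\ell_*)>C_2$, and set
$$
C_*=\frac\beta{\ell_*},\qquad\lambda_*=\frac{\lambda_1}{1+C_*}.
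$$
Rescale so that $\ell=\ell_*$.

As long as $\mathcal A(T)\le\log(1/\ell_*)$, Lemma 2.3 shows that (H) holds and, if $h>0$, that the scheme can be continued. Lemma 2.7 then gives $\mathcal A(T)\le C_2<\log(1/\ell_*)$. By continuity, this bound holds for all $T$. Lemma 2.3 gives $u\le C_*$, and this bound is invariant under the rescaling. ∎

### 2.5. Error estimates

Let $U(t,x)=\rho^0(t,-x)$, with initial value $U_0$ and $N_0(x)=\int_0^xU_0$. We now write $N^0$ for the reflected local count. The Hopf–Lax and Lax–Oleinik formulas [10, Sections 3.3 and 3.4] state that $N^0_x=U$, $N^0_t=-f(U)$ and
$$
N^0(t,x)=\min_{0\le k\le2}\big\{N_0(x-f'(k)t)+t\,(kf'(k)-f(k))\big\}. \tag{2.17}
$$
They also give $0\le U\le1$ and $\partial_xf'(U)\le1/t$.

The $k$-derivative of the expression in braces is $tf''(k)\big(k-U_0(x-f'(k)t)\big)$. The minimum is therefore attained in $[\operatorname{ess\,inf}U_0,1]$.

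**Lemma 2.8.** *Let $\lambda\le\lambda_*$. Put $\varepsilon_0=0$ if $\rho_0\ge k_0$, and $\varepsilon_0=k_0$ otherwise. Then*
$$
|N-N^0|(t,x)\le C\ell\log(2+t/\ell)+C'\varepsilon_0t,
$$
*where $C'$ depends only on $w$ and $V$.*

*Proof.* By scaling, we may take $\ell$ to be a fixed small number depending on $w,V,k_0$. By Theorem 1, we can choose it so that $\ell\le\ell_0$ and (H) holds for all times. Note that $|N(0,\cdot)-N_0|\le h$.

*Upper bound.* Let $k$ be a minimizer in (2.17). If $k<k_0$, replace it by $k_0$. This changes the expression in braces by at most $C'\varepsilon_0t$. Lemma 2.6, applied to the line through $(t,x)$ on the interval $[0,t]$, gives
$$
N\le N^0+C\log(2+t)+C'\varepsilon_0t .
$$

*Lower bound.* We first claim that, for $k\in[k_0,2]$,
$$
|Q|\le C_1Y+CR^2, \tag{2.18}
$$
with $C_1$ independent of $k_0$. In both cases of the proof of Lemma 2.4, we have $\eta_k(b)-\eta_k(u)=O(p^{4/3}R^{2/3})$. Hence $\eta_k(b)\le\eta_k(u)+(u-k)^2+CR^2$. By Theorem 1, the bounds $|q|\lesssim1$, $|G|\lesssim(u-k)^2+R^2$ and $(u-k)^2\lesssim\eta_k(u)\le Y$ hold with constants independent of $k_0$. This proves (2.18). We also require $C_1\ge\max_{[0,2]}|f'|$.

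Fix $(t_0,x_0)$. For $0\le t\le t_0$, put $s=1+t_0-t$ and
$$
\varphi(t,x)=\min_{k_0\le k\le2}\{k(x-x_0)+sf(k)\}.
$$
The minimizer $k=k(t,x)$ is Lipschitz, and
$$
\varphi_x=k,\qquad\varphi_t=-f(k),\qquad k_t+f'(k)k_x=0,\qquad|k_x|\lesssim1/s .
$$
Evaluate $Y,Q,\mathcal B,\Phi$ at this variable $k$. By Theorem 1 and (R), $|\Phi|\lesssim(u-k)^2+R\lesssim Y+R$. Thus (2.5) and (2.6) give
$$
Y_t+Q_x\le-\nu-\frac{g'(k)}kk_x\Phi\le-\nu+\frac Cs(Y+R).
$$

Define
$$
\psi=\exp\Big(\frac{\varphi-N-(x-x_0-C_1s)^+}K\Big),\qquad\Omega=\{x>x_0+C_1s\}.
$$
This weight decays exponentially in $x$, and it is admissible for large $K$. We have
$$
K\psi_t=\psi\,(F-f(k)-C_1\mathbf 1_\Omega),\qquad K\psi_x=\psi\,(k-u-\mathbf 1_\Omega).
$$
Therefore
$$
K(Y\psi_t+Q\psi_x)=-\psi\big(\mathcal B+\mathbf 1_\Omega(C_1Y+Q)\big)\le C\psi R^2,
$$
by (2.11) and (2.18). For large $K$, inequality (2.8) now gives
$$
\frac d{dt}\int\psi Y\le-c\int\psi R^2+\frac Cs\int\psi\,(Y+R).
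$$
Moreover, $K(\psi_t+f'(k)\psi_x)\le\psi\Phi$. Integrating by parts, we find
$$
\frac d{dt}\int\psi\le C\int\psi\Big(Y+R+\frac1s\Big).
$$

Let $L(t)=\int\psi\,(Y+1/s)\,dx$. Since $CR/s\le cR^2+C/s^2$, the last two inequalities give $L'\le CL/s$. With $s_0=1+t_0$, it follows that
$$
L(t_0)\le s_0^{\,C}L(0). \tag{2.19}
$$

It remains to estimate both sides of (2.19). Consider $N_0(y)-\varphi(0,y)$.

- For $x_0-f'(2)s_0\le y\le x_0-f'(k_0)s_0$, it is one of the expressions minimized in (2.17) at $(s_0,x_0)$. So it is at least $N^0(s_0,x_0)$.
- To the left of this interval, its derivative is $U_0-2\le-1$.
- To the right, its derivative is $U_0-k_0\ge-\varepsilon_0\ge-\frac12$.

Including the last term in the exponent of $\psi$, we obtain
$$
K\log\psi(0,y)\le-N^0(s_0,x_0)+2C_1\varepsilon_0s_0-\tfrac12(|y-x_0|-C_1s_0)^++h .
$$
Hence
$$
L(0)\lesssim s_0\exp\Big(\frac{2C_1\varepsilon_0s_0-N^0(s_0,x_0)}K\Big).
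$$
At $t_0$ we have $s=1$, $\varphi(t_0,x_0)=O(1)$ and $|\psi_x|\lesssim\psi$. So $L(t_0)\gtrsim e^{-N(t_0,x_0)/K}$.

Taking logarithms in (2.19), and using that $N^0$ is Lipschitz, gives
$$
N(t_0,x_0)\ge N^0(t_0,x_0)-C\log(2+t_0)-2C_1\varepsilon_0t_0 .
$$
Undoing the scaling completes the proof. ∎

*Proof of Theorem 2.* Estimate (1.6) is Lemma 2.8 with $k_0=\min(\rho_{\min},\frac12)$.

For the density, work in the original scale. By Theorem 1, we may assume $\ell\le\min(\vartheta,T)$. The weight $\chi(x)=e^{-|x-x_0|}$ is then admissible. In the rest of the proof, implied constants depend only on $w,V,T$. By (2.6) with $k=1$, together with (2.8),
$$
\int_0^T\!\!\int\chi R^2\lesssim\ell .
$$

Let $Z=N^0-N$, and evaluate $\Phi$ and $\mathcal L$ at $k=U(t,x)$. Then
$$
Z_t+f'(U)Z_x=\Phi .
$$
Since $\partial_xf'(U)\le1/t$, the variation of $U(t)$ on unit intervals is $O(1+1/t)$. So the products of $\chi$ with $U$, $g(U)^\pm$ and $f'(U)$ have total variation $O(1+1/t)$. Moving the convolutions and the derivative in $\mathcal L$ onto these products gives
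$$
\Big|\int\chi\mathcal L\,dx\Big|\lesssim\ell\,(1+1/t).
$$

Multiply the equation for $Z$ by $\chi$, integrate over $(\ell,T)\times\mathbb R$, integrate by parts in $x$, and apply (2.13). The interval $(0,\ell)$ is handled by Theorem 1. We obtain
$$
\int_0^T\!\!\int\chi\,(u-U)^2\lesssim\ell+\|Z(\ell)\|_\infty+\|Z(T)\|_\infty+\int_\ell^T\Big(1+\frac1t\Big)\big(\ell+\|Z(t)\|_\infty\big)\,dt .
$$
By Lemma 2.8, the right side is at most
$$
C(k_0,T)\,\ell\log^2(1/\ell)+C'(T)\,\varepsilon_0 ,
$$
where $C'(T)$ is independent of $k_0$. If $\rho_0\ge\rho_{\min}$, the above choice of $k_0$ gives $\varepsilon_0=0$, which proves (1.7). For general data, let $\ell\to0$ and then $k_0\to0$. ∎

## 3. Conclusions and future work

For the model (1.2) and the scheme (1.5), a Fourier stability condition can take the place of monotonicity of the kernel. The density may overshoot its initial maximum, but it stays below a constant that is independent of time, horizon and mesh. The scheme is asymptotically compatible under a fixed CFL ratio, with a nearly optimal rate away from vacuum.

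Several questions remain open here.

- The constants $C_*$ and $\lambda_*$ come from a bootstrap argument and are far from sharp.
- For data that touch vacuum, we prove convergence but no rate.
- Assumption 1 excludes kernels that are continuous at the origin, and kernels such as the constant one, for which $\sigma$ has nonzero roots.
- The identity (2.4) relies on averaging the velocity. The model with a nonlinear $V$ applied to the averaged density is not covered.
- We have not estimated $\rho^{\delta,h}-\rho^{\delta,0}$ for fixed $\delta$. A bound of order $h^{1/2}$, uniform in $\delta$, would be the natural complement to Theorem 2.
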